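\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\rd}{\mathrm d}
\newcommand{\X}{\mathsf X}
\newcommand{\K}{\mathsf K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bY}{\overline{\mathcal Y}}
\newcommand{\YN}{\bm{\mathcal Y}_N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\osc}{\operatorname{osc}}
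\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title[Sharp empirical stability for adaptive weights]{Sharp empirical stability for adaptive weights: the exponent $3/2$ and regularization by noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study particle systems whose states and interaction weights evolve together, and their convergence in the combined Wasserstein and cut distance. For affine weight dynamics with separable coefficients, Zhou proved a stability estimate with additive error $(\log N)^{-1/2}$. We replace this error by an approximation error of the initial limit datum plus a dynamical error of order $(\log N)^{-3/2}$. The first term cannot be removed, and the exponent $3/2$ is optimal. When the particles are noisy, we also remove the separability hypothesis. On the torus the estimate then stays linear in the initial error in dimensions $d\le5$, and this fails for $d\ge7$. With a H\"older dependence on the initial error, it extends to nonlinear weight dynamics with Brownian edge noise in every dimension.
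\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

\subsection{The accuracy of mean-field limits with plasticity}

For exchangeable particles with Lipschitz interactions, the distance between the empirical measure and its mean-field limit is at most a multiple of the initial distance plus a negative power of $N$. When the interaction weights adapt to the states, the empirical measure no longer determines the evolution, and the whole weighted network has to be compared with its limit.

Zhou \cite{Zhou} introduced a distance $\delta_{W_1,\square}$ for this purpose. Writing $\YN$ for the particle system and $\bY$ for a solution of the limit system, his Theorem~1.4 reads
\begin{equation}\label{eq:zhou}
\E\,\delta_{W_1,\square}(\YN(t),\bY(t))\le C\,\E\,\delta_{W_1,\square}(\YN(0),\bY(0))+\frac{C}{\sqrt{\log N}}.
\end{equation}
The last term is the cost of sampling an arbitrary bounded kernel. It is the same whether the initial network is constant or as complex as possible. In this article we determine how much complexity the dynamics can create, and we weaken the hypotheses on the coefficients.

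\subsection{The model}

Let $\D=\R^d$ or $\T^d$. For $i\ne j$ in $[N]$, consider
\begin{equation}\label{eq:system}
\begin{aligned}
\rd X_i&=\mu(X_i)\,\rd t+\frac1N\sum_{j\ne i}b(X_i,X_j,W_{ij})\,\rd t+\nu\,\rd B_i,\\
\rd W_{ij}&=a(X_i,X_j,W_{ij})\,\rd t+\kappa\,\rd B_{ij}.
\end{aligned}
\end{equation}
Here $\nu,\kappa\ge0$, all the Brownian motions are independent, and $W_{ii}=0$. We call the system \emph{affine} if
\[
b(x,y,w)=w\,\sigma(x,y),\qquad a(x,y,w)=\alpha(x,y)\,w+\beta(x,y).
\]
It is \emph{separable} if, in addition, $\sigma$ and $\alpha$ are absolutely convergent superpositions of products $f(x)g(y)$; see Assumption~\ref{ass:coef}. Estimate \eqref{eq:zhou} concerns separable systems with $\kappa=0$.

\subsection{Structures and their complexity}

A \emph{structure} $\Y=(\X,\K)$ on a probability space $(\Omega,\pi)$ consists of a state map $\X:\Omega\to\D$ and a measurable family $\K(\xi,\xi')$ of probability measures on $\R$, the laws of the weights. We write $\K[\phi](\xi,\xi')=\int\phi\,\rd\K(\xi,\xi')$. A real kernel is identified with a family of Dirac masses. Thus $\YN(t)=(X_i(t),W_{ij}(t))_{i,j}$ is a structure on $[N]$ with the uniform measure.

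Let $\Phi$ be either $\{\id\}$ or the set $\Lip$ of $1$-Lipschitz functions on $\R$ vanishing at $0$. For two structures on the same space, put
\[
\mathsf d_\Phi(\Y^1,\Y^2)=\|\X^1-\X^2\|_{L^1}+\sup_{\phi\in\Phi}\|\K^1[\phi]-\K^2[\phi]\|_\square,
\qquad
\|U\|_\square=\sup_{S,S'}\Big|\int_{S\times S'}U\Big|.
\]
For arbitrary structures, $\delta_\Phi$ is the infimum of $\mathsf d_\Phi$ over all couplings of their probability spaces. Then $\delta_{\{\id\}}=\delta_{W_1,\square}$. The larger distance $\delta_\Lip$ also sees nonlinear functions of the weights.

We measure the complexity of a structure by its \emph{approximation numbers}
\[
r_m(\Y)=\inf\{\delta_\Phi(\Y,\Z):\Z\text{ is a structure on a space with at most $m$ points}\}.
\]
They are $O((\log m)^{-1/2})$ under our moment bounds (Lemma~\ref{lem:reg}). They decay polynomially for H\"older states and real kernels on a cube, and they eventually vanish for structures with finitely many types.

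\subsection{Empirical stability}

We treat three regimes, each with its distance and its exponent $\theta$.
\begin{itemize}
\item[(I)] The system is separable, $\Phi=\{\id\}$, and $\theta=1$.
\item[(II)] The system is affine, $\nu>0$, $\D=\T^d$ with $d\le5$, $\Phi=\{\id\}$, and $\theta=1$.
\item[(III)] The system is general, $\nu>0$, $\Phi=\Lip$, and $\theta=12/(24+5d)$. If the system is affine, $\Phi=\{\id\}$ is also allowed.
\end{itemize}
Let $\bY(t)$ solve the limit system of Section~\ref{sec:limit}, and write
\[
\cE_N(t)=\E\,\delta_\Phi(\YN(t),\bY(t)).
\]

\begin{thm}[Sharp empirical stability]\label{thm:main}
Under Assumptions~\ref{ass:coef} and~\ref{ass:data}, in each of the regimes \textup{(I)--(III)}, for all $N\ge2$ and $t\in[0,T]$,
\begin{equation}\label{eq:main}
\cE_N(t)\le C\,\cE_N(0)^\theta+C\min\Big\{r_{\sqrt N}(\bY(0))^\theta,\frac1{\sqrt{\log N}}\Big\}+\frac{C}{(\log N)^{3/2}}.
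\end{equation}
The constant depends only on $T,d,\nu,\kappa$ and the bounds in the two assumptions.
\end{thm}

No independence among the initial states and weights is required. Regime (I) contains the whole setting of \eqref{eq:zhou}, and there \eqref{eq:main} implies \eqref{eq:zhou}. The gain is as follows.

\begin{cor}\label{cor:rates}
In the setting of Theorem~\ref{thm:main}, fix the coefficients, $t$ and $\bY(0)$.
\begin{itemize}
\item[(a)] One always has $\cE_N(t)\le C\cE_N(0)^\theta+o((\log N)^{-1/2})$.
\item[(b)] If $\cE_N(0)=O((\log N)^{-s})$ along all $N$, then $\cE_N(t)=O((\log N)^{-\min(\theta s,3/2)})$.
\end{itemize}
\end{cor}

In particular, any polynomial rate at time zero gives the rate $(\log N)^{-3/2}$ at later times, in all three regimes. Since $\kappa>0$ is allowed, Theorem~\ref{thm:main} also proves the diffusive case of \cite[Conjecture~2.1]{Zhou}. Remark~\ref{rmk:flip} proves its other case.

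\begin{thm}[Optimality]\label{thm:lower}
Let $\Phi=\{\id\}$ and $t>0$.
\begin{itemize}
\item[(a)] Consider an affine system on $\T$ under Assumptions~\ref{ass:coef} and~\ref{ass:data}, with $\nu>0$, constant $\alpha$, and
\[
\beta(x,y)=\sum_{p\ge1}c_p\cos(p(x-y)),\qquad c_p\ge0,\quad\sum_p p\,c_p\le1.
\]
Suppose that the weights of $\bY(0)$ are constant. There is $c>0$, independent of $(c_p)$, such that for all $N\ge3$ and every realization,
\[
\delta_\Phi(\YN(t),\bY(t))\ge r_N(\bY(t))\ge\frac{c}{(\log N)^2}\max_{p^2\le\log N}p^2c_p.
\]
\item[(b)] Let $\D=\T$, $\mu=a=b=\kappa=0$ and $\nu=1$. For infinitely many $N$ there are initial data $\YN(0)$ and $\bY(0)$, both depending on $N$ and with weights in $[-1,1]$, such that $\cE_N(0)\le1/N$ and $\cE_N(t)\ge c(\log N)^{-1/2}$.
\item[(c)] Theorem~\ref{thm:main} is false in regime \textup{(II)} if $d\le5$ is replaced by any $d\ge7$.
\end{itemize}
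\end{thm}

To interpret (a), take $\sigma(x,y)=\sin(y-x)$ and start all states and weights at $0$. Only the last term of \eqref{eq:main} remains.
\begin{itemize}
\item The single frequency $p=\lfloor\sqrt{\log N}\rfloor$, with $c_p=1/p$, attains this term up to a constant.
\item The fixed choice $c_{2^j}=2^{-j-1}j^{-2}$, $j\ge1$, gives the lower bound $c(\log N)^{-3/2}(\log\log N)^{-2}$ for large $N$. So $3/2$ is optimal even for a single system.
\item The Hebbian rule $\beta=\cos(x-y)$ gives the lower bound $c(\log N)^{-2}$. So analytic coefficients and homogeneous data do not ensure a polynomial rate.
\end{itemize}
Part (b) shows that the middle term of \eqref{eq:main} cannot be deleted.

Two statements drive the upper bound. The first limits the complexity created by the dynamics. The second bounds the sampling error of a structure by its own approximation numbers.

\begin{prop}[Propagation of approximability]\label{prop:approx}
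In the setting of Theorem~\ref{thm:main}, for all integers $m,n\ge1$,
\[
r_{me^{Cn}}(\bY(t))\le C\,r_m(\bY(0))^\theta+Cn^{-3/2}.
\]
\end{prop}

\begin{lem}[Sampling lemma]\label{lem:sampling}
Let $\Y=(\X,\K)$ satisfy $\X\in L^2$ and $\K[w^2]\le M$ everywhere. Let $\xi_1,\dots,\xi_N$ be independent, with laws whose average is $\pi$. Given them, let $W_{ij}\sim\K(\xi_i,\xi_j)$, $i\ne j$, be independent, and let $W_{ii}=0$. Then
\[
\E\,\delta_\Phi\big((\X(\xi_i),W_{ij})_{i,j},\Y\big)\le C\,r_{N^{3/4}}(\Y)+C(1+\|\X\|_{L^2})N^{-1/24},
\]
where $C$ depends only on $M$ and $d$.
\end{lem}

\subsection{Organization of the article}

Section~\ref{sec:discussion} compares these results with earlier work and credits the tools. Section~\ref{sec:setup} gives the assumptions and the limit system. Section~\ref{sec:proofs} proves the main results. The graph-theoretic lemmas are proved in Appendix~\ref{sec:appendix}.

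\section{Discussion and Future Perspectives}\label{sec:discussion}

\subsection{Adaptive weights}

The closest work is \cite{Zhou}. We take from it the distance $\delta_{W_1,\square}$, the representation of the limit on the product of the label space with Wiener space, and the division of the error into coupling, sampling and stability terms. The stability of the limit system in regime (I) is its Proposition~3.5.

Two later works treat nonlinear weights. Fournier and Zhou \cite{FZ} start from Aldous--Hoover data with i.i.d.\ labels. They prove coupling estimates and a polynomial rate for the empirical law of the triples $(X_i,X_j,W_{ij})$. That law is a finite-dimensional statistic of the network, so their rate is consistent with Theorem~\ref{thm:lower}. They allow multiplicative noises, which we do not.

Cabrera-Nyst and Poyato \cite{CP} use the probability-graphons of \cite{ADW}. Their main theorem combines stability and compactness to give convergence along subsequences, and they also allow bounded edge noise. Both works solve the edge equation in terms of the two endpoint paths, as we do, and our measure-valued kernels follow \cite{ADW,CP}. Regime (III) adds an explicit rate in cut distance, for arbitrary bounded initial networks and Brownian edge noise. Other adaptive models are studied in \cite{Ayi,Rys,Throm}.

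\subsection{Sampling and quantization}

The rate $(\log N)^{-1/2}$ for graphon sampling is classical \cite{Lovasz}; Levie \cite{Levie} gave a version with vertex signals. Klopp and Verzelen \cite{KV} proved its worst-case optimality and obtained faster rates for step graphons. Conlon and Fox \cite{CF} proved the corresponding lower bound for weak regularity. Theorem~\ref{thm:lower}(b) is a dynamical counterpart of these lower bounds.

Our partition of Wiener space is a Karhunen--Lo\`eve product quantizer in the spirit of \cite{LP}. Corlay and Pag\`es \cite{CoP} used such partitions to reduce the variance of Lipschitz functionals. With $e^{Cn}$ cells, a Brownian path is determined only up to $n^{-1/2}$ in $L^2$. By a Poincar\'e inequality in each cell, however, every Lipschitz functional of the path is determined up to $n^{-1}$. The energy increment of Frieze and Kannan \cite{FK}, applied to the residual, gains a further $n^{-1/2}$. This explains the exponent $3/2$. To treat all $\phi\in\Lip$ together we use the functional $\int\sqrt{F(1-F)}$ of a distribution function, studied in \cite{BL}.

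\subsection{Stability in cut norm}

For static weights, continuity in cut norm under Lipschitz hypotheses is proved in \cite{BCW}, and quantitative estimates under Fourier regularity in \cite{BCN}. The link between the cut norm and Grothendieck's inequality is well known \cite{AN}, and has been used for diffusions on graphs, for instance in \cite{BCN}. We combine it with Girsanov's theorem, so that the noise supplies the factorization otherwise required of the coefficients.

\subsection{Future perspectives}

Section~2.5.6 of \cite{Zhou} asks whether the kernel emerging from homogeneous data is non-constant, and how fast it can be sampled. For the Hebbian rule above it is non-constant, and the error lies between $c(\log N)^{-2}$ and $C(\log N)^{-3/2}$. We do not determine the best exponent for smooth coefficients. We also leave open the case $d=6$ of regime (II), the best $\theta$ in regime (III), and the extension to multiplicative noise.

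\section{Rigorous Setup}\label{sec:setup}

\subsection{Notation and assumptions}

We take $\T=\R/2\pi\mathbb Z$. On the torus, $|x-y|$ is the geodesic distance and $|x|=|x-0|$. Without loss of generality $T\ge1$. Label spaces are standard Borel, and $(\widehat\Omega,\widehat\pi)$ is the Wiener space of continuous paths $[0,T]\to\R^d$ starting at $0$. Constants $C$ may change from line to line and have the dependence stated in Theorem~\ref{thm:main}.

\begin{assu}[Coefficients]\label{ass:coef}
The drift $\mu$ is bounded by $L$ and $L$-Lipschitz. For $F\in\{a,b\}$, we have $|F(x,y,w)|\le L(1+|w|)$ and
\[
|F(x,y,w)-F(x',y',w')|\le L|w-w'|+L(1+|w|)(|x-x'|+|y-y'|).
\]
For affine systems this says that $\sigma,\alpha,\beta$ are bounded and Lipschitz. Separability, required only in regime \textup{(I)}, means that $\alpha$ and each component of $\sigma$ equal $\int f(x,\lambda)g(y,\lambda)\,\rd\lambda$ almost everywhere, for some $f,g$ with $\int\|f(\cdot,\lambda)\|_\infty\|g(\cdot,\lambda)\|_\infty\,\rd\lambda\le L$.
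\end{assu}

\begin{assu}[Data]\label{ass:data}
The structure $\bY(0)=(\X_0,\K_0)$ satisfies $\|\X_0\|_{L^2}\le A$, and all $\K_0(\xi,\xi')$ are supported in $[-A,A]$. The configuration $\YN(0)$ is independent of the driving noises, with $\frac1N\sum_i\E|X_i(0)|^2\le A^2$ and $|W_{ij}(0)|\le A$. On the torus we take $A\ge\operatorname{diam}\T^d$.
\end{assu}

After subtracting the noises, \eqref{eq:system} is an ordinary differential equation with locally Lipschitz coefficients of linear growth. It is therefore well posed.

\subsection{The distances}

We use the following standard facts \cite[Chapters~8 and~9]{Lovasz}. First,
\begin{equation}\label{eq:op}
\|U\|_\square\le\|U\|_{\infty\to1}:=\sup_{|f|,|g|\le1}\Big|\iint f(\xi)U(\xi,\xi')g(\xi')\Big|\le4\|U\|_\square.
\end{equation}
Second, the cut norm is invariant under measure-preserving pullback. By gluing couplings, $\delta_\Phi$ therefore satisfies the triangle inequality, and $r_m$ is $1$-Lipschitz for $\delta_\Phi$. Third, for a finite partition $\cP$, averaging over the blocks of $\cP\times\cP$ contracts the cut norm. We denote this average of $\K$ by $\K_\cP$.

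\begin{lem}\label{lem:step}
Let $\eps>2r_m(\Y)$. There is a probability measure on $\Omega\times[m]$ with first marginal $\pi$, and a structure $\Z=(\X^\Z,\K_\cP)$ depending only on the coordinate in $[m]$, such that $\mathsf d_\Phi(\Y,\Z)<\eps$. Here $\cP$ is the partition by that coordinate. If $\D=\R^d$, then also $\|\X^\Z\|_{L^2}\le\|\X\|_{L^2}$.
\end{lem}

\begin{proof}
Couple $\Y$ with an $m$-point structure $(\X',\K')$ at labeled distance less than $\eps/2$. Since $\K_\cP-\K'=(\K-\K')_\cP$, replacing $\K'$ by $\K_\cP$ at most doubles the weight error. On $\R^d$, replace $\X'$ by $\E[\X\mid\cP]$, which at most doubles the state error. On the torus, keep $\X'$.
\end{proof}

\subsection{The McKean--Vlasov limit system}\label{sec:limit}

For continuous paths $x,y$ in $\D$ and $\eta$ in $\R$, let $\Gamma_t(w,x,y,\eta)$ solve
\[
\Gamma_t=w+\int_0^ta(x_s,y_s,\Gamma_s)\,\rd s+\kappa\eta_t.
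\]
Put $\Lambda(\eta)=1+\sup_{s\le T}|\eta_s|$. For $|w|,|w'|\le A$, Gr\"onwall's lemma gives $|\Gamma_t|\le C\Lambda(\eta)$ and
\begin{equation}\label{eq:Gamma}
|\Gamma_t(w,x,y,\eta)-\Gamma_t(w',x',y',\eta)|\le C|w-w'|+C\Lambda(\eta)\int_0^t(|x_s-x'_s|+|y_s-y'_s|)\,\rd s.
\end{equation}
Averaging over a real Brownian motion $\eta$, define
\[
G^b_t(w,x,y)=\E_\eta\, b(x_t,y_t,\Gamma_t),\qquad G^\phi_t(w,x,y)=\E_\eta\,\phi(\Gamma_t)\quad(\phi\in\Lip).
\]
On $|w|\le A$, each of these functionals $G_t$ is bounded by $C$ and satisfies
\begin{equation}\label{eq:G}
|G_t(w,x,y)-G_t(w',x',y')|\le C\big(|w-w'|+\rho_t(x,x')+\rho_t(y,y')\big).
\end{equation}
Here $\rho_t(x,x')=\iota|x_t-x'_t|+\int_0^t|x_s-x'_s|\,\rd s$, with $\iota=1$ for $G^b$ and $\iota=0$ for $G^\phi$.

Write $z=(\xi,\omega)\in\Omega\times\widehat\Omega$, and $\rd z$ for $\pi\otimes\widehat\pi$. The limit equation, required for every $z$, is
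\begin{equation}\label{eq:MV}
\X_z(t)=\X_0(\xi)+\nu\omega_t+\int_0^t\Big[\mu(\X_z(s))+\iint G^b_s(w,\X_z,\X_{z'})\,\K_0(\xi,\xi';\rd w)\,\rd z'\Big]\rd s.
\end{equation}
The structure $\bY(t)=(\X(t),\K(t))$ on $\Omega\times\widehat\Omega$ is completed by
\[
\K(t)(z,z')=\text{law of }\Gamma_t(w,\X_z,\X_{z'},\eta),\qquad w\sim\K_0(\xi,\xi')\text{ independent of }\eta.
\]
For affine systems, $(\X(t),\K(t)[\id])$ solves the limit system of \cite{Zhou}, whatever the value of $\kappa$.

\begin{prop}[Well-posedness and stability]\label{prop:stab}
For initial weights in $[-A,A]$, equation \eqref{eq:MV} has a unique measurable non-anticipative solution. Its drift is bounded by $C$. Moreover $\|\X(t)\|_{L^2}\le\|\X_0\|_{L^2}+C$, $\K(t)[w^4]\le C$, and
\begin{equation}\label{eq:noiseLip}
\int_0^T|\X_{\xi,\omega}(s)-\X_{\xi,\omega'}(s)|\,\rd s\le C\|\omega-\omega'\|_{L^2(0,T)}.
\end{equation}
Let $\Y^1,\Y^2$ be two such solutions with $\|\X_0^2\|_{L^2}\le A$, and let $\delta_0=\delta_\Phi(\Y^1(0),\Y^2(0))$. In each of the regimes \textup{(I)--(III)},
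\begin{equation}\label{eq:stab}
\delta_\Phi(\Y^1(t),\Y^2(t))\le C(\delta_0+\delta_0^\theta).
\end{equation}
\end{prop}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of well-posedness and stability (Proposition~\ref{prop:stab})}

We use Grothendieck's inequality \cite{AN} in the following form. If $U$ is a bounded kernel and $u,v$ are bounded measurable maps into a separable real Hilbert space, then
\[
\Big|\iint U(\xi,\xi')\langle u_\xi,v_{\xi'}\rangle\Big|\le K_G\|U\|_{\infty\to1}\sup_\xi\|u_\xi\|\sup_{\xi'}\|v_{\xi'}\|,
\]
with $K_G$ universal. It follows from the matrix case by approximation with simple functions.

\begin{lem}[Multipliers generated by the noise]\label{lem:mult}
Let $\nu>0$, and let $\X$ solve \eqref{eq:MV}. Let $0<h\le1\le R$. Let $H(x,y)$ be bounded, measurable, and dependent only on the restrictions of the paths $x,y$ to $[h^2,T]$. Suppose that $|H(x,y)|\le\psi(x)+\psi(y)$, where $\psi\ge0$ satisfies
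\[
\|\psi(q+\nu\omega)\|_{L^2(\widehat\pi)}\le\ell,\qquad\|\psi(\X_{\xi,\omega})\|_{L^2(\widehat\pi)}\le\ell\qquad\text{for all }q\in\D,\ \xi\in\Omega.
\]
Then, for every bounded kernel $U$ on $\Omega^2$,
\[
\big\|\one_{\{|\X_0(\xi)|\le R\}}U(\xi,\xi')H(\X_z,\X_{z'})\big\|_\square\le C\ell\,(R/h)^{d/2}\|U\|_\square.
\]
\end{lem}

\begin{proof}
Let $Q=\int_{|q|\le R+1}\mathrm{Law}(q+\nu\omega)\,\rd q$, a measure on paths of mass at most $CR^d$. Let $\mathcal H\subset L^2(Q)$ consist of the functions of the restriction to $[h^2,T]$.

Fix $\xi$ with $|\X_0(\xi)|\le R$, and $q$ with $|q-\X_0(\xi)|\le h$. Let $F_s$ be the drift of $\X_{\xi,\omega}$. For $s\ge h^2$,
\[
\X_{\xi,\omega}(s)=q+\nu\Big(\omega_s+\int_0^s\zeta_\tau\,\rd\tau\Big),\qquad
\zeta_\tau=\nu^{-1}\big(F_\tau+h^{-2}\one_{\{\tau\le h^2\}}(\X_0(\xi)-q)\big).
\]
The process $\zeta$ is adapted and $\int_0^T|\zeta|^2\le C$. Hence the Girsanov density $Z=\exp(-\int\zeta\cdot\rd\omega-\frac12\int|\zeta|^2)$ satisfies $\E Z^{-1}\le C$. For a bounded function $\Psi$ of the restriction to $[h^2,T]$, Cauchy--Schwarz and Girsanov's theorem give
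\[
\big(\E|\Psi(\X_{\xi,\omega})|\big)^2\le\E[Z^{-1}]\,\E[Z\Psi(\X_{\xi,\omega})^2]\le C\,\E[\Psi(q+\nu\omega)^2].
\]
Averaging over $q$, we get $\E|\Psi(\X_{\xi,\omega})|\le Ch^{-d/2}\|\Psi\|_{\mathcal H}$.

Let $f,g$ be functions on $\Omega\times\widehat\Omega$ bounded by $1$. The linear form
\[
\Psi\mapsto\one_{\{|\X_0(\xi)|\le R\}}\E_\omega[f(\xi,\omega)\Psi(\X_{\xi,\omega})]
\]
is therefore represented by some $u_\xi\in\mathcal H$ with $\|u_\xi\|\le Ch^{-d/2}$. The function $v_{\xi'}(x)=\E_\omega[g(\xi',\omega)H(x,\X_{\xi',\omega})]$ lies in $\mathcal H$ and satisfies $|v_{\xi'}|\le\psi+\ell$. Hence $\|v_{\xi'}\|\le C\ell R^{d/2}$. Both maps are weakly measurable, hence measurable. The kernel in the statement, tested against $f$ and $g$, gives $\iint U\langle u_\xi,v_{\xi'}\rangle$. Grothendieck's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
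\emph{Step 1: Well-posedness.} Take the time integral of the drift in \eqref{eq:MV} as the unknown. By \eqref{eq:G}, the drift at time $s$ is bounded, and is Lipschitz in this unknown for the supremum norm over $z$ and $[0,s]$. Picard iteration therefore converges uniformly to the unique solution, and it preserves measurability and non-anticipativity. The moment bounds follow from the bounds on the drift and on $\Gamma$. Also by \eqref{eq:G},
\[
|\X_{\xi,\omega}(t)-\X_{\xi,\omega'}(t)|\le\nu|\omega_t-\omega'_t|+C\int_0^t|\X_{\xi,\omega}(s)-\X_{\xi,\omega'}(s)|\,\rd s.
\]
Gr\"onwall's lemma gives \eqref{eq:noiseLip}.

\emph{Step 2: Reduction.} By uniqueness, the evolution commutes with pullback. It is thus enough to prove \eqref{eq:stab} for $\mathsf d_\Phi$, with both data on one space. Put $\eps=\sup_{\phi\in\Phi}\|(\K^1_0-\K^2_0)[\phi]\|_\square$ and $D(t)=\|\X^1(t)-\X^2(t)\|_{L^1}$. Define
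\[
\Delta G(z,z')=\int G(w,\X^2_z,\X^2_{z'})\,(\K_0^1-\K_0^2)(\xi,\xi';\rd w).
\]
We treat $G^b$ componentwise. By \eqref{eq:G} and \eqref{eq:op},
\begin{align*}
D(t)&\le D(0)+C\int_0^t\big(D(s)+\|\Delta G^b_s\|_\square\big)\rd s,\\
\|(\K^1(t)-\K^2(t))[\phi]\|_\square&\le C\int_0^tD(s)\,\rd s+\|\Delta G_t^\phi\|_\square.
\end{align*}
It remains to prove
\begin{equation}\label{eq:defect}
\int_0^T\|\Delta G^b_s\|_\square\,\rd s+\sup_{t\le T,\,\phi\in\Phi}\|\Delta G^\phi_t\|_\square\le C\eps^\theta.
\end{equation}
Terms independent of $w$ do not contribute to $\Delta G$. So for an affine system and $G=G^{\id}_t$ or $G^b_t$, we have $\Delta G=U(\xi,\xi')H(\X^2_z,\X^2_{z'})$ with $U=(\K_0^1-\K_0^2)[\id]$ and, respectively,
\[
H(x,y)=e^{\int_0^t\alpha(x_s,y_s)\rd s}\qquad\text{or}\qquad H(x,y)=\sigma(x_t,y_t)\,e^{\int_0^t\alpha(x_s,y_s)\rd s}.
\]
These functionals are bounded and satisfy \eqref{eq:G}.

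\emph{Step 3: Regime \textup{(I)}.} Multiplication by $\alpha(\X^2_z(s),\X^2_{z'}(s))$ has norm at most $L$ for $\|\cdot\|_{\infty\to1}$. This is immediate if the product representation holds everywhere. Otherwise, mollify in each variable and pass to the uniform limit. The same holds for $\sigma$. Expanding the exponential gives \eqref{eq:defect}.

\emph{Step 4: Regime \textup{(II)}.} For $h\le1$, put $(\Theta_hx)_s=x_{\max(s,h^2)}$ and $\osc_h(x)=\sup_{s,s'\le h^2}|x_s-x_{s'}|$. Along $q+\nu\omega$ and along $\X^2_{\xi,\omega}$, the $L^2(\widehat\pi)$ norm of $\osc_h$ is at most $Ch$. For $0\le h'\le h$,
\begin{equation}\label{eq:freeze}
\rho_t(\Theta_{h'}x,\Theta_hx)\le(h^2+\iota\one_{\{t<h^2\}})\osc_h(x).
\end{equation}
Let $h_k=2^{-k}$ and $H_k(x,y)=H(\Theta_{h_k}x,\Theta_{h_k}y)$. Then $H_k\to H$ pointwise and boundedly. The difference $H_k-H_{k-1}$ depends only on times in $[h_k^2,T]$. By \eqref{eq:freeze}, Lemma~\ref{lem:mult} applies to it with $R=\operatorname{diam}\T^d$ and $\ell=Ch_k(h_k^2+\iota\one_{\{t<4h_k^2\}})$. It applies to $H_0$ with $\ell=C$. Hence
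\[
\|\Delta G_t\|_\square\le C\eps\Big(1+\sum_{k\ge1}h_k^{1-d/2}\big(h_k^2+\iota\one_{\{t<4h_k^2\}}\big)\Big).
\]
The indicator occurs only for $G^b$, which is integrated in time. So the left side of \eqref{eq:defect} is at most $C\eps\sum_{k\ge0}h_k^{3-d/2}$, and this series converges for $d\le5$.

\emph{Step 5: Regime \textup{(III)}.} Since $\Delta G$ is bounded, we may assume $\eps\le1$. Let $u\in(0,1]$, $h=u^{1/3}$ and $R=u^{-1/2}$. We make three replacements.
\begin{itemize}
\item Replace $G_t(w,x,y)$ by $G_t(w,\Theta_hx,\Theta_hy)$.
\item Interpolate linearly in $w$ on $\lceil1/u\rceil$ equal subintervals of $[-A,A]$.
\item Multiply the kernel $\Delta G_t$ by $\one_{\{|\X^2_0(\xi)|\le R\}}$.
\end{itemize}
By \eqref{eq:G}, \eqref{eq:freeze} and Chebyshev's inequality, they change $\Delta G_t$ in $L^1$ by at most $C(u+\iota h\one_{\{t<h^2\}})$. This contributes $Cu$ to \eqref{eq:defect}.

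Up to a term independent of $w$, the interpolant is $\sum_jH^j(x,y)\phi_j(w)$. Here $H^j$ is the slope on the $j$th interval, so $|H^j|\le C$, and $\phi_j\in\Lip$ is the primitive of the indicator of that interval. Apply Lemma~\ref{lem:mult} to each $H^j$, with $U=(\K^1_0-\K^2_0)[\phi_j]$. The left side of \eqref{eq:defect} is then at most
\[
Cu+Cu^{-1}(R/h)^{d/2}\eps=Cu+C\eps u^{-1-5d/12}.
\]
Choose $u=\eps^\theta$, or let $u\to0$ if $\eps=0$. For an affine system with $\Phi=\{\id\}$, omit the interpolation and apply the lemma to the single slope.
\end{proof}

\subsection{Proof of the propagation of approximability (Proposition~\ref{prop:approx})}

\begin{lem}[A partition of Wiener space]\label{lem:wiener}
For each $n\ge1$ there is a partition $\mathcal Q_n$ of $\widehat\Omega$ into at most $e^{Cn}$ sets such that
\[
\|F-\E[F\mid\mathcal Q_n]\|_{L^4}\le C/n
\]
for every $F:\widehat\Omega\to[-1,1]$ that is $1$-Lipschitz for the norm of $L^2(0,T)$.
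\end{lem}

\begin{proof}
Use the Karhunen--Lo\`eve expansion $\omega=\sum_k\lambda_kg_ke_k$. The $e_k\in\widehat\Omega$ form an orthonormal basis of $L^2(0,T;\R^d)$, the $g_k$ are independent standard Gaussians, and $0<\lambda_k\le C_0/k$. Tile $\R^n$ by boxes whose $k$th side has length $k/n$, and condition on the box containing $(g_1,\dots,g_n)$. The coordinates $\lambda_kg_k$ remain independent.

A unimodal probability density $\varrho$ on an interval of length $\ell$ satisfies $\Var f\le\ell^2\int|f'|^2\varrho$. Indeed, if $x_0$ is its mode, then $(f(x)-f(x_0))^2\varrho(x)\le\ell\int|f'|^2\varrho$ by Cauchy--Schwarz, and we integrate in $x$. Thus each coordinate with $k\le n$ has Poincar\'e constant at most $v=C_0^2/n^2$. So does each coordinate with $k>n$, by the Gaussian Poincar\'e inequality.

Poincar\'e inequalities tensorize. Hence a centered $1$-Lipschitz function $f$ of finitely many coordinates satisfies, under the conditional law,
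\[
\E f^2\le v,\qquad\E f^4=(\E f^2)^2+\Var(f^2)\le v^2+4v\,\E f^2\le5v^2.
\]
Apply this to $F$ evaluated at the partial sums of the expansion, after centering, and use dominated convergence. In every box, the fourth central moment of $F$ is at most $5v^2$.

Keep the boxes that meet the centered ball of radius $2\sqrt n$, and merge the others into one class. By Chernoff's bound this class has probability at most $(4e^{-3})^{n/2}$, so it contributes at most $Cn^{-4}$ to the fourth moment. The retained boxes have diameter at most $\sqrt n$. They therefore lie in the ball of radius $3\sqrt n$, whose volume is at most $(18\pi e)^{n/2}$. Each has volume $n!/n^n\ge e^{-n}$, so there are at most $e^{Cn}$ of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $2r_m(\bY(0))<\eps\le C$. Lemma~\ref{lem:step} gives a structure $\Z(0)$ on $[m]$ that satisfies Assumption~\ref{ass:data} and is within $\eps$ of $\bY(0)$. By \eqref{eq:stab}, its evolution satisfies $\delta_\Phi(\Z(t),\bY(t))\le C\eps^\theta$.

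Let $\X$ denote the paths of this evolution. Let $q_{ij}$ be the quantile function of the initial weight law between the labels $i,j\in[m]$. The kernel of $\Z(t)$ at $((i,\omega),(j,\omega'))$ is the law of
\[
V=\Gamma_t(q_{ij}(u),\X_{i,\omega},\X_{j,\omega'},\eta),
\]
with $u$ uniform on $(0,1)$ and $\eta$ Brownian. By \eqref{eq:Gamma} and \eqref{eq:noiseLip}, $V$ is bounded by $C\Lambda(\eta)$ and is $C\Lambda(\eta)$-Lipschitz in each of $\omega,\omega'$ for the $L^2$ norm.

Let $E_1$ and $E_2$ average over the classes of $\mathcal Q_n$ in $\omega$ and $\omega'$, with all other variables fixed. Since $E_1$ contracts $L^4$, Lemma~\ref{lem:wiener} gives
\[
\|V-E_1E_2V\|_{L^4}\le\|V-E_1V\|_{L^4}+\|V-E_2V\|_{L^4}\le C/n.
\]
Apply Lemma~\ref{lem:reg} with $V_0=E_1E_2V$, the edge mark $(u,\eta)$, and the partition by label and $\mathcal Q_n$-class. We obtain $r_{me^{Cn}}(\Z(t))\le Cn^{-3/2}$. Use the triangle inequality and let $\eps\downarrow2r_m(\bY(0))$.
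\end{proof}

\subsection{Proof of empirical stability (Theorem~\ref{thm:main} and Corollary~\ref{cor:rates})}

We first use the synchronous coupling of \cite{Sznitman}, as in \cite{Zhou}. Suppose that $\YN(0)$ is deterministic. Let $\Y^N(t)=(\X^N(t),\K^N(t))$ solve the limit system with initial structure $\YN(0)$. Set
\[
z_i=(i,B_i),\qquad\widetilde X_i=\X^N_{z_i},\qquad\widetilde W_{ij}(t)=\Gamma_t(W_{ij}(0),\widetilde X_i,\widetilde X_j,B_{ij}),\qquad\widetilde W_{ii}=0.
\]
Call this configuration $\widetilde\Y_N(t)$.

\begin{lem}\label{lem:coupling}
We have $\E\,\mathsf d_\Phi(\YN(t),\widetilde\Y_N(t))\le CN^{-1/2}$, uniformly in the initial states.
\end{lem}

\begin{proof}
Let $\mathcal R_i(s)$ be the difference between $\frac1N\sum_{j\ne i}b(\widetilde X_i,\widetilde X_j,\widetilde W_{ij})(s)$ and the interaction term of \eqref{eq:MV} at $z_i$. Given $B_i$, the summands are independent and have bounded variances. The sum of their conditional means, divided by $N$, is that interaction term without its $O(1/N)$ contribution from the label $i$. Hence $\E|\mathcal R_i(s)|^2\le C/N$.

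Put $D_i(t)=\sup_{s\le t}|X_i(s)-\widetilde X_i(s)|$ and $\Lambda_{ij}=\Lambda(B_{ij})$. Since $W_{ij}=\Gamma(W_{ij}(0),X_i,X_j,B_{ij})$ pathwise, \eqref{eq:Gamma} gives
\[
|W_{ij}-\widetilde W_{ij}|+|b(X_i,X_j,W_{ij})-b(\widetilde X_i,\widetilde X_j,\widetilde W_{ij})|\le C\Lambda_{ij}(D_i+D_j).
\]
Let $\Lambda_*=\max_i\frac1N\sum_{j\ne i}(\Lambda_{ij}+\Lambda_{ji})$. Subtract the state equations, average over $i$, and apply Gr\"onwall's lemma to $\frac1N\sum_iD_i$. Bounding the cut norm by the $L^1$ norm, we get
\[
\mathsf d_\Phi(\YN(t),\widetilde\Y_N(t))\le Ce^{C\Lambda_*}\int_0^T\frac1N\sum_i|\mathcal R_i(s)|\,\rd s.
\]
For $\lambda>0$, Jensen's inequality and independence give
\[
\E e^{\lambda\Lambda_*}\le(\E e^{\lambda N\Lambda_*})^{1/N}\le N^{1/N}(\E e^{\lambda\Lambda_{12}})^2.
\]
This is bounded in $N$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
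Condition on $\YN(0)$, and put $\delta_0=\delta_\Phi(\YN(0),\bY(0))$. The $z_i$ are independent, and their average law is the measure underlying $\Y^N(t)$. Given them, the $\widetilde W_{ij}(t)$ are independent with laws $\K^N(t)(z_i,z_j)$. So Lemma~\ref{lem:sampling} bounds the distance from $\widetilde\Y_N(t)$ to $\Y^N(t)$. By \eqref{eq:stab},
\[
\delta_\Phi(\Y^N(t),\bY(t))\le C(\delta_0+\delta_0^\theta),\qquad r_m(\Y^N(t))\le r_m(\bY(t))+C(\delta_0+\delta_0^\theta).
\]
Combine these bounds with Lemma~\ref{lem:coupling} and take expectations. Assumption~\ref{ass:data} gives $\E\|\X^N(t)\|_{L^2}\le C$ and $\cE_N(0)\le C$. With Jensen's inequality, we obtain
\begin{equation}\label{eq:instance}
\cE_N(t)\le C\cE_N(0)^\theta+C\,r_{N^{3/4}}(\bY(t))+CN^{-1/24}.
\end{equation}
By Lemma~\ref{lem:reg}, the middle term is at most $C(\log N)^{-1/2}$. Next apply Proposition~\ref{prop:approx} with $m=\lfloor\sqrt N\rfloor$ and the largest $n$ such that $e^{Cn}\le N^{1/4}$. It shows that the middle term is also at most
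\[
C\,r_{\sqrt N}(\bY(0))^\theta+C(\log N)^{-3/2}.
\]
The finitely many $N$ with $n=0$ are absorbed in $C$. Taking the smaller of the two bounds proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Part (a) follows from \eqref{eq:instance} and the last assertion of Lemma~\ref{lem:reg}. For (b), the $m$-particle configuration is a structure on $m$ points, so $r_m(\bY(0))\le\cE_m(0)$. Use this in \eqref{eq:main} with $m=\lfloor\sqrt N\rfloor$.
\end{proof}

\begin{rmk}[Flipping edges]\label{rmk:flip}
Let $b=w\sigma$. Suppose that $W_{ij}\in\{0,1\}$ jumps from $1$ to $0$ at rate $\tilde\alpha(X_i,X_j)$ and from $0$ to $1$ at rate $\tilde\beta(X_i,X_j)$, with bounded Lipschitz rates. Then Theorem~\ref{thm:main} holds with $\Phi=\{\id\}$, for the affine limit with $\alpha=-\tilde\alpha-\tilde\beta$ and $\beta=\tilde\beta$.

Only the coupling changes. Give each edge an independent unit Poisson measure on $[0,T]\times\R_+$, and flip the edge at an atom $(s,u)$ when $u$ is below its current rate. Define $\widetilde W_{ij}$ from the same atoms, using the rates along $\widetilde X_i,\widetilde X_j$. Given the Brownian motions, the $\widetilde W_{ij}(t)$ are independent Bernoulli variables. Their means solve the affine edge equation, so they equal $\K^N(t)[\id](z_i,z_j)$. The bound on $\mathcal R_i$ is therefore unchanged, and Lemma~\ref{lem:sampling} applies to the Bernoulli kernel with mean $\K^N(t)[\id]$.

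A first disagreement on an edge requires an atom between the two rates. Hence $\E|W_{ij}(t)-\widetilde W_{ij}(t)|\le C\int_0^t\E(D_i+D_j)\,\rd s$. Gr\"onwall's lemma for $\max_i\E D_i$ then gives Lemma~\ref{lem:coupling}.
\end{rmk}

\subsection{Proof of optimality (Theorem~\ref{thm:lower})}

\begin{proof}[Proof of \textup{(a)}]
The first inequality holds by definition. For the second, couple $\bY(t)$ with a structure on at most $N$ points. Write $(z,J)$ for the coupled labels, $X=\X_z$, and $\eps$ for the labeled distance. Fix $p$ with $p^2\le\log N$.

Let $f$ be real, with $|f|\le1$ and $\E[f\mid J]=0$. Testing against $f\otimes f$ annihilates constants and the kernel of the $N$-point structure. Since $\K(t)[\id]$ is a constant plus $\int_0^te^{\alpha(t-s)}\beta(\X_z(s),\X_{z'}(s))\,\rd s$, \eqref{eq:op} gives
\begin{equation}\label{eq:psd}
4\eps\ge\sum_{p'}c_{p'}\int_0^te^{\alpha(t-s)}\big|\E[fe^{\mathrm ip'X_s}]\big|^2\rd s\ge c\,c_p\int_0^t\big|\E[fe^{\mathrm ipX_s}]\big|^2\rd s.
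\end{equation}

Let $n=\lceil M\log N\rceil$, with $M$ chosen below. Divide $[0,t]$ into intervals $[t_k,t_k+\tau]$ of length $\tau=t/n$. Let $\chi_k$ equal $1$ and $-1$ on the two halves of the $k$th interval, and $0$ elsewhere. Put
\[
V_k=\int\chi_k(s)e^{\mathrm ipX_s}\,\rd s,\qquad\gamma_k=\tau^{-3/2}\int\chi_k(s)(\omega_s-\omega_{t_k})\,\rd s.
\]
The $\gamma_k$ are independent centered Gaussians of variance $1/12$. Expand $e^{\mathrm ip(X_s-X_{t_k})}$ to first order. Since $\int\chi_k=0$ and the drift is bounded,
\begin{equation}\label{eq:taylor}
\E\big||V_k|-p\nu\tau^{3/2}|\gamma_k|\big|\le Cp^2\tau^2.
\end{equation}

By independence, the mutual informations satisfy $\sum_kI(\gamma_k;J)\le I((\gamma_k)_k;J)\le\log N$. Choose $k$ with $I(\gamma_k;J)\le1/M$. By Pinsker's inequality, the law of $(\gamma_k,J)$ is within $M^{-1/2}$ of the product of its marginals in total variation. So, for every real function $y(J)$,
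\[
\E\big||\gamma_k|-y(J)\big|\ge c_0-M^{-1/2},\qquad c_0:=\inf_{y\in\R}\E\min\{1,||\gamma_k|-y|\}>0.
\]
Use \eqref{eq:taylor} and $p\sqrt\tau\le\sqrt{t/M}$. For a large constant $M$, we obtain
\[
\E\big|V_k-\E[V_k\mid J]\big|\ge\E\big||V_k|-|\E[V_k\mid J]|\big|\ge c\,p\tau^{3/2}.
\]
The real or the imaginary part of $V_k-\E[V_k\mid J]$ has at least half of this $L^1$ norm. Let $g$ be its sign, and take $f=\frac12(g-\E[g\mid J])$. Then $|\E fV_k|\ge c\,p\tau^{3/2}$. By \eqref{eq:psd} and Cauchy--Schwarz,
\[
\eps\ge c\,c_p\,\tau^{-1}|\E fV_k|^2\ge c\,c_p\,p^2\tau^2.
\]
Since $\tau\ge c/\log N$, this proves (a).
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $k\ge3$ and $N=16\cdot2^k$. Identify $[N]$ with $[16]\times\{\pm1\}^k$. By Hoeffding's inequality, a Hamming ball of radius $4k$ covers at most a fraction $e^{-2k}\le1/N$ of $\{\pm1\}^{16k}$. A greedy choice therefore gives $N$ words $v_i=(v_i^1,\dots,v_i^{16})$, with $v_i^q\in\{\pm1\}^k$, at mutual distance at least $4k$. Define
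\[
U(i,(q,u))=\operatorname{sign}\langle v_i^q,u\rangle.
\]
Let $\bY(0)$ have zero states and weights $U$. Let $\YN(0)$ be the same, with zero diagonal. Then $\cE_N(0)\le1/N$. At time $t$ the weights are unchanged, and the limit state at $(\xi,\omega)$ is $\omega_t$.

Fix a realization of $\YN(t)$ and a coupling $((\xi,\omega),J)$ with labeled distance $\eps$. For $q\in[16]$ and $l\in[k]$, test the difference of the kernels against
\[
f=\tfrac12\big(v_\xi^q(l)-\E[v_\xi^q(l)\mid J]\big),\qquad g(\xi')=\one_{\{q'=q\}}u'(l),\quad\text{where }\xi'=(q',u').
\]
The function $f$ annihilates the particle kernel. By symmetry, the average of $U(i,\cdot)g$ is $v^q_i(l)\,\E|S_k|/(16k)$, where $S_k$ is a sum of $k$ independent signs. As $\E|S_k|\ge c\sqrt k$, we get
\[
\E\Var(v_\xi^q(l)\mid J)\le C\sqrt k\,\eps.
\]
Let $\tilde\xi$ be a conditionally independent copy of $\xi$ given $J$. The expected Hamming distance between $v_\xi$ and $v_{\tilde\xi}$ is half the sum of these $16k$ expected variances. The separation of the words thus gives $\Pb(\xi\ne\tilde\xi)\le C\sqrt k\,\eps$.

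Now let $(\tilde J,\tilde\omega)$ be a conditionally independent copy of $(J,\omega)$ given $\xi$. Both $\xi$ and $J$ are uniform on $[N]$, so
\[
\Pb(J=\tilde J)=N\sum_{i,j}\Pb(\xi=i,J=j)^2=\Pb(\xi=\tilde\xi).
\]
Since $\omega$ is independent of $\xi$, the paths $\omega,\tilde\omega$ are independent Brownian motions. Also $\E|\omega_t-X_J(t)|\le\eps$. Therefore
\[
c\le\E\min\{1,|\omega_t-\tilde\omega_t|\}\le2\eps+\Pb(J\ne\tilde J)\le C\sqrt k\,\eps.
\]
As $k\le C\log N$, this proves (b).
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Divide $\T^d$ into cubes $Q_p$ of side $h\le\min(1,\sqrt t)$. Put $\psi_p(x)=h^{-1}\operatorname{dist}(x,\T^d\setminus Q_p)$. For signs $\epsilon_{pq}$, define
\[
\alpha(x,y)=h\sum_{p,q}\epsilon_{pq}\psi_p(x)\psi_q(y),\qquad U=\sum_{p,q}\epsilon_{pq}\one_{Q_p\times Q_q}.
\]
Then $\alpha$ is bounded and Lipschitz, uniformly in $h$ and the signs. Take $\mu=\sigma=\beta=\kappa=0$ and $\nu=1$. Let the $X_i(0)$ be independent and uniform, with $W_{ij}(0)=U(X_i(0),X_j(0))$. Let $\bY(0)$ have uniform states and zero weights.

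By Lemmas~\ref{lem:sampling} and~\ref{lem:reg}, $\limsup_N\cE_N(0)\le\|U\|_\square$. The limit weights stay zero, so $\cE_N(t)\ge(1-1/N)|\E W_{12}(t)|$, and $\E W_{12}(t)$ does not depend on $N$. Thus \eqref{eq:main} with $\theta=1$ would imply
\[
\E\Big[U(X_1(0),X_2(0))\exp\int_0^t\alpha(X_1(s),X_2(s))\,\rd s\Big]\le C\|U\|_\square.
\]
Average over independent uniform signs. By Hoeffding's inequality and a union bound over pairs of unions of cubes, the right side is at most $Ch^{d/2}$. On the left, expand the exponential. Every term is nonnegative, because $\psi_p\ge0$ and products of signs have mean $0$ or $1$. By Brownian scaling, the linear term alone is at least
\[
h\int_0^{h^2}\Big(\E\sum_p\one_{Q_p}(X_1(0))\,\psi_p(X_1(s))\Big)^2\rd s\ge ch^3.
\]
So $h^3\le Ch^{d/2}$, which fails as $h\to0$ when $d\ge7$.
\end{proof}

\appendix

\section{Graphon Theory Tools}\label{sec:appendix}

\subsection{Weak regularity relative to a partition}

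\begin{lem}\label{lem:reg}
Let $\Y=(\X,\K)$ satisfy $\|\X\|_{L^2}\le M$. Suppose that $\K(\xi,\xi')$ is the law of $V(\xi,\xi',\eta)$, where $\eta$ is an independent edge mark and $V\in L^4$. Let $\cP$ be a finite partition of $\Omega$, and let $V_0\in L^4$ be measurable with respect to $\cP\otimes\cP\otimes\sigma(\eta)$. Then, for all $n\ge1$,
\[
r_{|\cP|e^{Cn}}(\Y)\le8n^{-1/2}\|V-V_0\|_{L^4}+Cn^{-2},
\]
where $C$ depends only on $M$ and $d$. In particular, $r_m(\Y)\le C(1+\|V\|_{L^4})(\log m)^{-1/2}$ for $m>1$. For fixed $\Y$, moreover, $r_m(\Y)=o((\log m)^{-1/2})$.
\end{lem}

\begin{proof}
Divide $\{|x|\le n^2\}$ into at most $Cn^{4d}$ sets of diameter at most $n^{-2}$, and add its complement. Let $\cP_0$ refine $\cP$ according to which of these sets contains $\X$. Then $\X$ is within $Cn^{-2}$ in $L^1$ of a $\cP_0$-measurable map.

Given $\cP_j$, put $\eps_j=\sup_{\phi\in\Lip}\|(\K-\K_{\cP_j})[\phi]\|_\square$. Choose $\phi,S,S'$ attaining at least $\eps_j/2$, and let $\cP_{j+1}$ be generated by $\cP_j,S,S'$. Put $\cF_j=\cP_j\otimes\cP_j\otimes\sigma(\eta)$ and $F_j(y)=\Pb(V\le y\mid\cF_j)$. Since $S\times S'$ is $\cF_{j+1}$-measurable and $|\phi'|\le1$,
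\[
\frac{\eps_j}2\le\E\big|\E[\phi(V)\mid\cF_{j+1}]-\E[\phi(V)\mid\cF_j]\big|\le\int_\R\E|F_{j+1}(y)-F_j(y)|\,\rd y.
\]
For each $y$, the sequence $F_j(y)$ is a martingale in $[0,1]$. Orthogonality of its increments and Cauchy--Schwarz give
\[
\sum_{j<n}\E\big[|F_{j+1}(y)-F_j(y)|\bigm|\cF_0\big]\le\sqrt{nF_0(y)(1-F_0(y))}.
\]
Let $s=\E[|V-V_0|^4\mid\cF_0]^{1/4}$. By Markov's inequality,
\[
\int_\R\sqrt{F_0(1-F_0)}\,\rd y\le\int_\R\min\Big\{1,\frac{s^2}{(y-V_0)^2}\Big\}\rd y=4s.
\]
Hence $\sum_{j<n}\eps_j\le8\sqrt n\,\|V-V_0\|_{L^4}$. Choose $j<n$ with $\eps_j$ minimal. Since $|\cP_j|\le Cn^{4d}4^n|\cP|$, the first assertion follows.

For the second, take $\cP$ trivial and $V_0=0$. For the third, take an increasing sequence of finite partitions $\cP$ generating the $\sigma$-algebra, with $V_0=\E[V\mid\cP\otimes\cP\otimes\sigma(\eta)]$. For each of them, $\limsup_m\sqrt{\log m}\,r_m(\Y)\le C\|V-V_0\|_{L^4}$. The right side tends to $0$ by martingale convergence.
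\end{proof}

\subsection{Proof of the sampling lemma (Lemma~\ref{lem:sampling})}

We quote the First Sampling Lemma \cite[Lemma~10.6]{Lovasz}. If $U$ is a symmetric kernel with $|U|\le1$, then its matrix at $k$ i.i.d.\ points has cut norm at most $\|U\|_\square+8k^{-1/4}$, with probability at least $1-4e^{-\sqrt k/10}$. We need a version without symmetry or identical laws. A statement of this kind appears in \cite[Appendix~A]{Zhou}; the following weaker one is enough.

\begin{lem}\label{lem:first}
Let $|U|\le1$, and let the $\xi_i$ be as in Lemma~\ref{lem:sampling}, with $N\ge2$. Then $U_{[\xi]}=(U(\xi_i,\xi_j))_{i,j}$ satisfies $\E\|U_{[\xi]}\|_\square\le4\|U\|_\square+CN^{-1/12}$.
\end{lem}

\begin{proof}
On $\Omega\times\{1,2\}$, let $U^*$ be the symmetric kernel with $U^*((\xi,1),(\xi',2))=U(\xi,\xi')$ that vanishes when the second coordinates agree. Then $\|U^*\|_\square\le\frac12\|U\|_\square$.

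Let $k=\lceil N^{1/3}\rceil$. Draw $(I_l,s_l)_{l\le k}$ independently and uniformly from $[N]\times\{1,2\}$. Let $U^*_k$ be the matrix of $U^*$ at the points $(\xi_{I_l},s_l)$. Resampling each repeated $\xi_{I_l}$ from its own law turns these points into an i.i.d.\ sample. A repetition has probability at most $k^2/N$. Hence
\[
\E\|U^*_k\|_\square\le\tfrac12\|U\|_\square+Ck^{-1/4}+k^2/N.
\]
Given the $\xi_i$, choose $S,S'\subset[N]$ attaining $\|U_{[\xi]}\|_\square$. Test $U^*_k$ on the rectangle $\{l:I_l\in S,s_l=1\}\times\{l:I_l\in S',s_l=2\}$. This gives
\[
\E\big[\|U_k^*\|_\square\bigm|\xi\big]\ge\frac{k-1}{4k}\|U_{[\xi]}\|_\square\ge\frac18\|U_{[\xi]}\|_\square.
\]
The two inequalities prove the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $m=\lfloor N^{3/4}\rfloor$ and $\eps>2r_m(\Y)$, and take $\Z$ from Lemma~\ref{lem:step}. Lift each $\xi_i$ independently to $\Omega\times[m]$, using the conditional law of the second coordinate. This preserves the hypotheses. Let $\Z_{[\xi]}$ be the structure on $[N]$ obtained by evaluating $\Z$ at the $\xi_i$. Since $\delta_\Phi(\Z,\Y)\le\eps$, two comparisons remain.

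\emph{Step 1: $\Z_{[\xi]}$ and $\Z$.} Let $p_l$ and $\hat p_l$ be the true and empirical masses of the $l$th class, and let $x_l$ be its state. Independence gives $\E|\hat p_l-p_l|\le\sqrt{p_l/N}$. A maximal coupling of $p$ and $\hat p$, followed by Cauchy--Schwarz, gives
\[
\E\,\delta_\Phi(\Z_{[\xi]},\Z)\le\sum_l(|x_l|+2\sqrt M)\,\E|\hat p_l-p_l|\le C(1+\|\X\|_{L^2})\sqrt{m/N}.
\]

\emph{Step 2: The sample and $\Z_{[\xi]}$.} The expected state error is $\|\X-\X^\Z\|_{L^1}\le\eps$. The diagonal weights contribute at most $C/N$. It remains to bound $\E\sup_{\phi\in\Phi}D_\phi$, where
\[
D_\phi=\big\|\big(\one_{\{i\ne j\}}(\phi(W_{ij})-\K_\cP[\phi](\xi_i,\xi_j))\big)_{i,j}\big\|_\square.
\]
Let $R=N^{1/24}$. Compose each $\phi\in\Phi$ with the projection onto $[-R,R]$; this changes $\phi(w)$ by at most $w^2/R$. The resulting class contains a $1/R$-net $\mathcal N$ for the uniform norm, with $|\mathcal N|\le e^{CR^2}$. Since $\K[w^2]\le M$,
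\[
\E\sup_{\phi\in\Phi}D_\phi\le\E\max_{\psi\in\mathcal N}D_\psi+\frac CR,\qquad\max_{\psi\in\mathcal N}\|(\K-\K_\cP)[\psi]\|_\square\le\eps+\frac CR.
\]
Fix $\psi\in\mathcal N$, so that $|\psi|\le R$. Given the labels, the variables $\psi(W_{ij})-\K[\psi](\xi_i,\xi_j)$, $i\ne j$, are independent and centered. By Hoeffding's inequality and a union bound over the $4^N$ rectangles, their matrix has expected cut norm at most $CRN^{-1/2}$. With Lemma~\ref{lem:first}, this gives
\[
\E D_\psi\le4\eps+C/R+CRN^{-1/12}.
\]
Represent $W_{ij}$ as a function of $(\xi_i,\xi_j,u_{ij})$, with independent uniform $u_{ij}$. Changing one of the $N$ independent blocks $(\xi_i,(u_{ij})_j)$ affects one row and one column, so it changes $D_\psi$ by at most $CR/N$. McDiarmid's inequality and a union bound over $\mathcal N$ give
\[
\E\max_{\psi\in\mathcal N}D_\psi\le\max_{\psi\in\mathcal N}\E D_\psi+CR^2N^{-1/2}\le4\eps+CN^{-1/24}.
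\]
Add the estimates and let $\eps\downarrow2r_m(\Y)$.
\end{proof}

\end{document}
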